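\documentclass{llncs}
\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sig}{\Sigma}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title{Complexity of Unambiguous Separation of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A language \emph{separates} $L_1$ from $L_2$ if it contains $L_1$ and is disjoint from $L_2$.
We consider the number of states that an unambiguous finite automaton needs in order to separate two disjoint languages, each accepted by a nondeterministic automaton with $n$ states.
Colcombet conjectured that polynomially many states suffice.
G\"o\"os, Kiefer and Yuan refuted this with the lower bound $n^{\Omega(\log n)}$, and left open the gap to the exponential upper bound.
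We prove that the answer is $2^{\Theta(n)}$.
We exhibit witnesses over a fixed alphabet that require $2^{\lfloor (n-2)/10\rfloor}$ states, and binary witnesses that require $2^{\Omega(n)}$ states.
The same bounds hold if the separating automaton may be polynomially ambiguous, or weighted over an arbitrary field.
We also show that $2^{n/2+O(\log^2 n)}$ states always suffice.
Both the disjointness of the witnesses and the upper bound are proved using the fact that a pair of states cannot be colliding and focused at the same time.
\medskip

\noindent{\bf Keywords:}
colliding pair, polynomial ambiguity, regular language, separation, state complexity, unambiguous automaton, weighted automaton
\end{abstract}

\section{Introduction}

We determine, up to a constant factor in the exponent, the state complexity of separating regular languages by unambiguous automata.
\smallskip

\noindent{\bf Motivation}
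An \emph{unambiguous finite automaton (UFA)} is a nondeterministic finite automaton (NFA) with at most one accepting run on each word.
The smallest UFA for the language of an NFA may be exponentially larger than that NFA, even if polynomial ambiguity is allowed~\cite{Leu98}.
Often, however, the exact language is not needed.
Given NFAs for disjoint languages $L_1$ and $L_2$, it may be enough to accept all the words of $L_1$ and none of $L_2$, treating the remaining words in any convenient way.

Let $\sep(n)$ be the least number such that any two disjoint languages accepted by NFAs with at most $n$ states can be separated by a UFA with at most $\sep(n)$ states.
The subset construction gives $\sep(n)\le 2^n$.
In 2015 Colcombet~\cite[Conjecture~2]{Col15} conjectured that $\sep(n)$ is bounded by a polynomial.
G\"o\"os, Kiefer and Yuan~\cite{GKY22} disproved the conjecture.
Using a theorem of Razborov~\cite{Raz90}, they showed that $\sep(n)\ge n^{\Omega(\log n)}$, already when $L_2$ is the complement of $L_1$.
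As far as we know, this has remained the best lower bound.
They also proved quasi-polynomial lower bounds for union and complement of UFAs, the latter improving a result of Raskin~\cite{Ras18}.
In all three cases the known upper bounds were exponential, and they asked whether the lower or the upper bounds can be improved.
We answer this question for separation.
\smallskip

\noindent{\bf Colliding Pairs}
We adapt two notions of Brzozowski and Szyku{\l}a~\cite{BrSz17}.
In the minimal automaton of a suffix-free language, two states \emph{collide} if they are reached by a word and by one of its proper suffixes, and they are \emph{focused} if some word sends them to the same non-empty state.
No pair has both properties.
It is shown in~\cite{BrSz17} that a worst case for star needs all pairs to collide, whereas a worst case for reversal needs none to collide; so one automaton cannot be a worst case for both.
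Related relations on pairs were used to determinize self-verifying automata~\cite{JiPi11} and to complement UFAs~\cite{InKi22,JJS18}.

We apply these notions to pairs made of one state from each of two NFAs.
A similar conflict between two extremes appears in our upper bound.
Our witnesses for the lower bound resemble both extremes, in layers: each layer has states that may collide with all the lower states of the other automaton, and states that collide with none of them.
\smallskip

\noindent{\bf Rank Methods}
Lower bounds for UFAs are usually obtained from the rank of a matrix indexed by prefixes and suffixes, a method due to Schmidt~\cite{Sch78}, or from two-party communication complexity~\cite{GKY22}.
For separation, such arguments cannot give more than $n^{O(\log n)}$; see Remark~\ref{rem:cut}.
We use instead the multiplicity of a one-dimensional factor in the linear representation defined by the separating automaton, and show that each layer of the witnesses doubles it.
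Bounds that double with every fixed number of new states were recently obtained for two-way automata~\cite{OA26a,OA26b}.
They suggested the recursive plan, but we use no result from these papers.
\smallskip

\noindent{\bf Terminology and Notation}
We write an NFA as $\cN=(Q,\Sig,\delta,I,F)$, where $I$ and $F$ are the sets of initial and final states, and we denote its language by $L(\cN)$.
The notation $p\go{w}q$ means that there is a path from $p$ to $q$ labeled by $w$.
An NFA is \emph{polynomially ambiguous} if the number of its accepting runs on a word is bounded by a polynomial in the length of the word.
In particular, every UFA is polynomially ambiguous.
We abbreviate ``deterministic finite automaton'' to DFA.

A \emph{weighted automaton} of \emph{dimension} $N$ over a field $\F$ is a triple $(\lambda,\mu,\rho)$, where $\mu\colon\Sig^*\to\F^{N\times N}$ is a monoid morphism, $\lambda$ is a row vector, and $\rho$ is a column vector.
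It \emph{recognizes} $L$ if $\lambda\mu(w)\rho$ equals $1$ for $w\in L$ and $0$ for $w\notin L$.
The transition matrices of a UFA with $N$ states define a weighted automaton of dimension $N$ recognizing the same language, over every field.
\smallskip

\noindent{\bf Contributions}
\begin{enumerate}
\item We prove that $\sep(n)\ge 2^{\lfloor (n-2)/10\rfloor}$ for $n\ge 12$. Hence $\sep(n)=2^{\Theta(n)}$.
\item We prove the same lower bound for separation by weighted automata over any field, and by polynomially ambiguous NFAs.
\item We show that all these bounds remain $2^{\Omega(n)}$ over a binary alphabet.
\item We lower the upper bound to $2^{n/2+O(\log^2 n)}$.
\end{enumerate}

\section{Colliding and Focused Pairs}

In this section $\cA=(P,\Sig,\delta_\cA,I_\cA,F_\cA)$ and $\cB=(Q,\Sig,\delta_\cB,I_\cB,F_\cB)$ are arbitrary NFAs.

\subsection{Disjoint Languages}

A pair $(p,q)\in P\times Q$ is \emph{colliding} if some word leads both from $I_\cA$ to $p$ and from $I_\cB$ to $q$.
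It is \emph{focused} if some word leads both from $p$ to $F_\cA$ and from $q$ to $F_\cB$.
A relation $C\subseteq P\times Q$ is \emph{closed} if, for each letter $\sigma$, the conditions $(p,q)\in C$, $p\go{\sigma}p'$ and $q\go{\sigma}q'$ imply $(p',q')\in C$.

\begin{lemma}\label{lem:disjoint}
The following are equivalent:
\begin{enumerate}
\item $L(\cA)$ and $L(\cB)$ are disjoint.
\item No pair is both colliding and focused.
\item Some closed relation contains $I_\cA\times I_\cB$ and is disjoint from $F_\cA\times F_\cB$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a pair is colliding by $u$ and focused by $v$, then both automata accept $uv$; so (1) implies (2).
The colliding pairs form a closed relation containing $I_\cA\times I_\cB$, and pairs of final states are focused by the empty word; so (2) implies (3).
Finally, two runs on the same word that start in initial states never leave the relation of~(3), and so they are not both accepting.
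\qed
\end{proof}

\subsection{Upper Bound}

A \emph{biclique} of $C\subseteq P\times Q$ is a pair of sets $(X,Y)$, possibly empty, with $X\subseteq P$, $Y\subseteq Q$ and $X\times Y\subseteq C$.
It is \emph{maximal} if neither set can be enlarged.
A maximal biclique is determined by either of its two sets.
Let $\beta(C)$ be the number of maximal bicliques of $C$.

The next construction adapts the use of maximal cliques in~\cite{JiPi11} and the choice between two directions in~\cite{InKi22,JJS18}.

\begin{proposition}\label{prop:bicliques}
Suppose $L(\cA)\cap L(\cB)=\emptyset$, and let $C$ and $D$ be the sets of colliding and focused pairs.
Then a UFA with $\min\{\beta(C),\beta(D)\}$ states separates $L(\cA)$ from $L(\cB)$.
\end{proposition}
\begin{proof}
We construct a DFA whose states are the maximal bicliques of $C$.
It starts in any maximal biclique containing $(I_\cA,I_\cB)$.
From $(X,Y)$ it moves under $\sigma$ to any fixed maximal biclique containing $(\delta_\cA(X,\sigma),\delta_\cB(Y,\sigma))$; one exists because $C$ is closed.
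A state $(X,Y)$ is final if $X$ meets $F_\cA$.

Suppose $w$ leads to $(X,Y)$; then $\delta_\cA(I_\cA,w)\subseteq X$ and $\delta_\cB(I_\cB,w)\subseteq Y$.
Thus every $w\in L(\cA)$ is accepted.
If $w\in L(\cB)$, then $Y$ meets $F_\cB$.
Since no pair of final states collides, $X$ misses $F_\cA$, and $w$ is rejected.

The colliding pairs of the reversed automata are the pairs in $D$.
Hence a DFA with $\beta(D)$ states separates the reversed languages, and its reverse is the other required UFA.
\qed
\end{proof}

The numbers $\beta(C)$ and $\beta(D)$ cannot both be close to $2^n$.
We prove this by the halving argument of~\cite{AUY83,Yan91}.

\begin{lemma}\label{lem:count}
If $|P|,|Q|\le n$ and $C,D\subseteq P\times Q$ are disjoint, then
$\beta(C)\beta(D)\le (n+1)^{1+\log_2 n}\,2^n$.
\end{lemma}
\begin{proof}
Let $(X,Y)$ and $(X',Y')$ be bicliques of $C$ and $D$, respectively, and write $C(p)=\{q\mid (p,q)\in C\}$.
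We maintain sets $U,Z\subseteq Q$ such that $Y\subseteq U\cup Z$ and $Y'\cap Z=\emptyset$, starting with $U=Q$ and $Z=\emptyset$.
While $U\neq\emptyset$, let $H=\{p\in P\mid |U\cap C(p)|>|U|/2\}$, and apply the first of the following rules that is possible:
\begin{enumerate}
\item Select the first state $p\in X\setminus H$, and replace $U$ by $U\cap C(p)$.
\item Select the first state $p\in X'\cap H$, and move $U\cap C(p)$ from $U$ to $Z$.
\item Stop.
\end{enumerate}
The conditions on $U$ and $Z$ are preserved, since $Y\subseteq C(p)$ in Rule~1 and $Y'\cap C(p)=\emptyset$ in Rule~2.
Both rules at least halve $U$, so at most $1+\log_2 n$ states are selected.
There are at most $(n+1)^{1+\log_2 n}$ possible sequences of selected states, and the sequence determines the last values of $U$, $Z$ and $H$.

If we stop by Rule~3, then $X\subseteq H$ and $X'\cap H=\emptyset$, so $X$ and $X'$ can be recovered from $X\cup X'$.
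If we end with $U=\emptyset$, then $Y\subseteq Z$ and $Y'\cap Z=\emptyset$, so $Y$ and $Y'$ can be recovered from $Y\cup Y'$.
Hence two maximal bicliques are determined by the sequence and by one subset of a set with at most $n$ elements.
\qed
\end{proof}

\begin{theorem}[Upper Bound]\label{thm:upper}
For $n\ge 1$, $\sep(n)\le (n+1)^{(1+\log_2 n)/2}\,2^{n/2}$.
\end{theorem}
\begin{proof}
The sets $C$ and $D$ of Proposition~\ref{prop:bicliques} are disjoint by Lemma~\ref{lem:disjoint}, so Lemma~\ref{lem:count} applies.
\qed
\end{proof}

\begin{remark}\label{rem:cut}
Given words $u$ and $v$, let $X,Y$ be the sets of states reached by $u$, and let $X',Y'$ be the sets of states from which $v$ is accepted.
The procedure of Lemma~\ref{lem:count} is then a deterministic protocol between a player who holds $u$ and a player who holds $v$.
It ends by showing either that $uv\notin L(\cA)$ or that $uv\notin L(\cB)$.
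So there is always a $0/1$ matrix, indexed by pairs $(u,v)$ and made of $n^{O(\log n)}$ constant rectangles, that has $1$ where $uv\in L(\cA)$ and $0$ where $uv\in L(\cB)$.
Its other entries may depend on the place where $uv$ is cut.
An exponential lower bound must therefore exploit the fact that a separating language gives the same answer for every cut.
\end{remark}

\section{Witnesses for Separation}

Let $J=\{1,2,3,4\}$ and $\Sig=\{a_i,b_{ij},c_j\mid i,j\in J\}\cup\{z\}$; this alphabet has 25 letters.
It helps to view $a_i$ as an opening bracket, $c_j$ as a closing bracket, and $b_{ij}$ as a comma.

\begin{definition}\label{def:witness}
For $k\ge 1$, we define NFAs $\cA_k$ and $\cB_k$ over $\Sig$.
\begin{itemize}
\item The states of $\cA_k$ are $h$ and $x_i^d,y_i^d$, where $i\in J$ and $1\le d\le k$.
State $h$ is the only initial and the only final state.
\item The states of $\cB_k$ are $s,t$ and $s^d,t^d,\bar x_i^d,\bar y_i^d$, where $i\in J$ and $1\le d\le k$.
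The initial state is $s$ and the final state is $t$.
\end{itemize}
The \emph{height} of a state is its superscript; $h$, $s$ and $t$ have height $0$.
Every state $q^d$ of positive height has the following \emph{waiting} transitions, for all $i,j\in J$:
\[
q^d\go{z}q^d;\qquad
q^d\go{a_i}q^{d+1}\ \text{ if } d<k;\qquad
q^d\go{b_{ij}}q^d\ \text{ and }\ q^d\go{c_j}q^{d-1}\ \text{ if } d\ge 2.
\]
The only other transitions are the \emph{working} transitions of Table~\ref{tab:working}.
\end{definition}

\begin{table}[ht]
\caption{The working transitions, for all $i,j\in J$.}\label{tab:working}
\renewcommand{\arraystretch}{1.4}
\[
\begin{array}{|c|l|l|}
\hline
\text{Letter} & \ \cA_k & \ \cB_k\\
\hline
z & \ \text{none} & \ s\to s,\quad s\to t,\quad t\to t\\
a_i & \ h\to h,\quad h\to x_i^1\ & \ s\to s,\quad s\to s^1,\quad s\to\bar x_i^1,\quad t\to t^1\\
b_{ij} & \ h\to y_j^1,\quad x_i^1\to h\ & \ t\to s,\quad s^1\to s^1,\quad t^1\to t^1,\quad \bar x_l^1\to\bar y_j^1\ \ (l\neq i)\ \\
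c_j & \ h\to h,\quad y_j^1\to h\ & \ t\to t,\quad s^1\to s,\quad t^1\to t,\quad \bar y_l^1\to t\ \ (l\neq j)\\
\hline
\end{array}
\]
\end{table}

\begin{theorem}[Weighted and Polynomially Ambiguous Separators]\label{thm:witness}
The NFAs $\cA_k$ and $\cB_k$ of Definition~\ref{def:witness} have $8k+1$ and $10k+2$ states, and they accept disjoint languages.
If $L$ separates $L(\cA_k)$ from $L(\cB_k)$, then the following hold:
\begin{enumerate}
\item Every weighted automaton recognizing $L$, over any field, has dimension at least $2^k$.
\item Every polynomially ambiguous NFA accepting $L$ has at least $2^k$ states.
\end{enumerate}
\end{theorem}

The next four subsections prove this theorem, and the last one reduces the alphabet.

\subsection{Disjointness}

Call the states $x_i^d,\bar x_i^d,s^d$ \emph{early}, and the states $y_i^d,\bar y_i^d,t^d$ \emph{late}.
Let $C$ consist of the following pairs $(p,q)$, where $p$ is a state of $\cA_k$ and $q$ is a state of $\cB_k$:
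\begin{itemize}
\item the pairs of different heights in which the higher state is early;
\item the pairs $(h,s)$, $(x_i^d,\bar x_i^d)$, $(y_i^d,\bar y_i^d)$, $(x_i^d,s^d)$ and $(y_i^d,s^d)$, for all $i$ and $d$.
\end{itemize}

\begin{proposition}\label{prop:closed}
The relation $C$ is closed. Hence $L(\cA_k)\cap L(\cB_k)=\emptyset$.
\end{proposition}
\begin{proof}
Let $(p,q)\in C$, $p\go{\sigma}p'$ and $q\go{\sigma}q'$.
There are three cases.
\begin{enumerate}
\item Both transitions are waiting.
Only the heights change, both by the same amount, and they stay positive. So $(p',q')\in C$.

\item Exactly one transition is waiting.
For each letter, the source of a waiting transition is higher than the source of a working one, and the same holds for the targets.
Thus the waiting state is the higher state of $(p,q)$, and so it is early.
It remains early and higher, so $(p',q')\in C$.

\item Both transitions are working.
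For $z$ this is impossible.
For $a_i$ we have $(p,q)=(h,s)$, and all six pairs in $\{h,x_i^1\}\times\{s,s^1,\bar x_i^1\}$ belong to $C$.

For $b_{ij}$ we have $p\in\{h,x_i^1\}$ and $q\in\{t,s^1,t^1\}\cup\{\bar x_l^1\mid l\neq i\}$.
The pairs of this form in $C$, with their successors, are
\[
(h,s^1)\to(y_j^1,s^1),\quad
(h,\bar x_l^1)\to(y_j^1,\bar y_j^1),\quad
(x_i^1,t)\to(h,s),\quad
(x_i^1,s^1)\to(h,s^1).
\]
All these successors are in $C$.

For $c_j$ we have $p\in\{h,y_j^1\}$ and $q\in\{t,s^1,t^1\}\cup\{\bar y_l^1\mid l\neq j\}$.
Only $(h,s^1)$ and $(y_j^1,s^1)$ are in $C$, and both go to $(h,s)$.
\end{enumerate}
Since $(h,s)\in C$ and $(h,t)\notin C$, the languages are disjoint by Lemma~\ref{lem:disjoint}.
\qed
\end{proof}

\subsection{Test Words}

We now single out the words on which a separator will be examined.

\begin{definition}\label{def:test}
We define \emph{blocks} of level $\ell$, the monoid $S_\ell$ of all products of such blocks (including the empty word $\eps$), and a \emph{value} $\chi_\ell\colon S_\ell\to\{0,1\}$.
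\begin{itemize}
\item The only block of level $0$ is $z$, and its value is $0$.
\item For $\ell\ge 1$, a block of level $\ell$ is a word $a_{i'}\,u\,b_{ij}\,v\,c_{j'}$ with $u,v\in S_{\ell-1}$ that is either \emph{matched} ($i'=i$ and $j'=j$) or \emph{mismatched} ($i'\neq i$ and $j'\neq j$).
A matched block has value $\max\{\chi_{\ell-1}(u),\chi_{\ell-1}(v)\}$.
A mismatched block has value $0$.
\item The value of a product of blocks is the product of their values; $\chi_\ell(\eps)=1$.
\end{itemize}
\end{definition}

The brackets determine how a word of $S_\ell$ is parsed, so $\chi_\ell$ is well defined and multiplicative.
Every $S_\ell$ contains a word of value $0$.

\begin{example}
In $S_1$, the words $a_1b_{12}c_2$, $a_1zb_{12}c_2$ and $a_1b_{12}zc_2$ have value $1$, while $a_1zb_{12}zc_2$ and $a_3b_{12}c_4$ have value $0$.
The first word has two accepting runs in $\cA_k$.
One run checks that $u$ has value $1$ and then remembers $j$ while skipping $v$.
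The other remembers $i$ while skipping $u$ and then checks $v$.
Neither run remembers an index while it checks a subword.
We shall see that a separator that accepts each word only once cannot avoid doing so.
\end{example}

\begin{lemma}\label{lem:runs}
Let $0\le\ell\le k$ and $w\in S_\ell$.
\begin{enumerate}
\item We have $s\go{w}s$, $t\go{w}t$, and $q^d\go{w}q^d$ for each state $q^d$ with $1\le d\le k-\ell$.
\item If $\chi_\ell(w)=1$, then $h\go{w}h$.
\item If $\chi_\ell(w)=0$, then $s\go{w}t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\ell$.
It is enough to consider a single block: for (3), a product of value $0$ has a block of value $0$, and (1) applies to the other blocks.
The case $w=z$ is immediate.

Let $w=a_{i'}ub_{ij}vc_{j'}$.
By the induction hypothesis, all states of heights $1,\dots,k-\ell+1$ have loops labeled $u$ and $v$.
Then (1) follows by going through $s^1$, $t^1$ and $q^{d+1}$, respectively.
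If $w$ has value $1$, then it is matched and $u$ or $v$ has value $1$, so one of the following paths exists:
\[
h\go{a_i}h\go{u}h\go{b_{ij}}y_j^1\go{v}y_j^1\go{c_j}h,
\qquad
h\go{a_i}x_i^1\go{u}x_i^1\go{b_{ij}}h\go{v}h\go{c_j}h.
\]
If $w$ has value $0$, then both $u$ and $v$ have value $0$, or $w$ is mismatched. In these cases we have, respectively,
\[
s\go{a_{i'}}s\go{u}t\go{b_{ij}}s\go{v}t\go{c_{j'}}t,
\qquad
s\go{a_{i'}}\bar x_{i'}^1\go{u}\bar x_{i'}^1\go{b_{ij}}\bar y_j^1\go{v}\bar y_j^1\go{c_{j'}}t.
\]
This proves (2) and (3).
\qed
\end{proof}

Consequently, if $L$ separates $L(\cA_k)$ from $L(\cB_k)$, then
\begin{equation}\label{eq:sep}
w\in L \iff \chi_k(w)=1\qquad\text{for all } w\in S_k.
\end{equation}

\subsection{Weighted Automata}

Fix a field $\F$, an integer $N\ge 1$, and a morphism $\mu\colon\Sig^*\to\F^{N\times N}$ acting on the space $V=\F^N$ of row vectors.
Let $R_\ell$ be the algebra of finite formal linear combinations of words from $S_\ell$, with multiplication induced by concatenation.
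We extend $\mu$ and $\chi_\ell$ linearly to $R_\ell$, and we denote by $\theta(f)$ the sum of the coefficients of $f\in R_\ell$.
All three maps are algebra homomorphisms.

For each $\ell$, fix a maximal chain
\begin{equation}\label{eq:chain}
0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_c=V
\end{equation}
of subspaces invariant under $\mu(R_\ell)$.
Its \emph{factors} $V_p/V_{p-1}$ are simple $R_\ell$-modules.
A factor is \emph{special} if each $f\in R_\ell$ acts on it as multiplication by the scalar $\chi_\ell(f)$; being simple, such a factor has dimension $1$.
Let $m_\ell$ be the number of special factors.

We need one consequence of Wedderburn's structure theorem: a finite-dimensional algebra that has a faithful simple module has no two-sided ideals other than $0$ and itself; see~\cite{Lam01}.

\begin{lemma}\label{lem:projector}
There is $e\in R_\ell$ such that $\chi_\ell(e)=1$, $\theta(e)=0$, and $\mu(e)$ has rank $m_\ell$.
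\end{lemma}
\begin{proof}
Let $W$ be a factor that is not special.
We claim that some $e_W\in R_\ell$ acts as zero on $W$ and has $\chi_\ell(e_W)=1$.
If not, then $\chi_\ell$ vanishes on the annihilator of $W$.
Hence it induces a non-zero homomorphism into $\F$ from the algebra of operators that $R_\ell$ defines on $W$.
That algebra has the faithful simple module $W$, so this homomorphism is injective.
Thus each $f$ acts on $W$ as the scalar $\chi_\ell(f)$, a contradiction.

Take $w_0\in S_\ell$ of value $0$, and let $e_0$ be the product, in any order, of $\eps-w_0$ and all the $e_W$.
Then $\chi_\ell(e_0)=1$ and $\theta(e_0)=0$.
Moreover, $e_0$ acts as the identity on the special factors and as zero on the others.
So the characteristic polynomial of $\mu(e_0)$ has the root $1$ with multiplicity $m_\ell$, and its remaining roots are $0$.
Therefore $\mu(e_0)^N$ has rank $m_\ell$, and we can take $e=e_0^N$.
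\qed
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{lem:double}
For $\ell\ge 1$, we have $m_{\ell-1}\ge 2m_\ell$.
\end{lemma}
\begin{proof}
Let $e\in R_{\ell-1}$ be given by Lemma~\ref{lem:projector}; then $E=\mu(e)$ has rank $m_{\ell-1}$.
For $u,v\in S_{\ell-1}$, the value of a matched block can be written as
\[
\chi_\ell(a_iub_{ij}vc_j)=\chi_{\ell-1}(u)\theta(v)+\theta(u)\chi_{\ell-1}(v)-\chi_{\ell-1}(u)\chi_{\ell-1}(v).
\]
Both sides extend bilinearly to $u,v\in R_{\ell-1}$.
Putting $u=v=e$, and recalling that mismatched blocks have value $0$, we obtain
\begin{equation}\label{eq:values}
\chi_\ell(a_i\,e\,b_{ij}\,e\,c_j)=-1,
\qquad
\chi_\ell(a_{i'}\,e\,b_{ij}\,e\,c_{j'})=0\quad\text{if } i'\neq i \text{ and } j'\neq j.
\end{equation}

Let $m=m_\ell$, and let $p_1<\dots<p_m$ be the positions of the special factors in the chain~\eqref{eq:chain} for level $\ell$.
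For $1\le r\le m$, choose a row vector $\alpha_r\in V_{p_r}$ and a column vector $\gamma_r$ such that $V_{p_r-1}\gamma_r=0$ and $\alpha_r\gamma_r=1$.
For every $f\in R_\ell$, the vector $\alpha_r\mu(f)$ lies in $\chi_\ell(f)\alpha_r+V_{p_r-1}$. Hence
\begin{equation}\label{eq:triangular}
\alpha_r\mu(f)\gamma_r=\chi_\ell(f),
\qquad
\alpha_r\mu(f)\gamma_{r'}=0\quad\text{if } r<r'.
\end{equation}
Define
\[
\xi_{i,r}=\alpha_r\,\mu(a_i)\,E
\qquad\text{and}\qquad
\eta_{j,r}=E\,\mu(c_j)\,\gamma_r.
\]
These vectors lie in the row space and in the column space of $E$, respectively, and both spaces have dimension $m_{\ell-1}$.
By~\eqref{eq:values} and~\eqref{eq:triangular},
\begin{align}
\xi_{i,r}\,\mu(b_{ij})\,\eta_{j,r'} &=
\begin{cases}-1,&\text{if } r=r';\\ 0,&\text{if } r<r';\end{cases}\label{eq:match}\\
\xi_{i',r}\,\mu(b_{ij})\,\eta_{j',r'} &=0,\qquad\text{if } r\le r',\ i'\neq i \text{ and } j'\neq j.\label{eq:mismatch}
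\end{align}

Call $\tau\in\{1,\dots,m\}$ \emph{left-free} if the four vectors $\xi_{1,\tau},\dots,\xi_{4,\tau}$ are linearly independent modulo the span of all $\xi_{i,r}$ with $r<\tau$.
Call it \emph{right-free} if $\eta_{1,\tau},\dots,\eta_{4,\tau}$ are linearly independent modulo the span of all $\eta_{j,r}$ with $r>\tau$.
Each left-free index contributes four to the dimension of the span of all the $\xi_{i,r}$.
So there are at most $m_{\ell-1}/4$ left-free indices, and likewise at most $m_{\ell-1}/4$ right-free ones.
It remains to show that every index is left-free or right-free.

Suppose $\tau$ is neither.
Then, for some $i$, the vector $\xi_{i,\tau}$ is a linear combination of the $\xi_{i',\tau}$ with $i'\neq i$ and the $\xi_{i',r}$ with $i'\in J$ and $r<\tau$.
Collecting on one side all the terms whose first subscript is $i$, we get scalars $\kappa_r$ such that
\[
\xi:=\xi_{i,\tau}+\sum_{r<\tau}\kappa_r\,\xi_{i,r}
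\ \in\ \operatorname{span}\{\xi_{i',r}\mid i'\neq i,\ r\le\tau\}.
\]
In the same way, for some $j$ and some scalars $\kappa'_r$,
\[
\eta:=\eta_{j,\tau}+\sum_{r>\tau}\kappa'_r\,\eta_{j,r}
\ \in\ \operatorname{span}\{\eta_{j',r}\mid j'\neq j,\ r\ge\tau\}.
\]
Evaluating $\xi\,\mu(b_{ij})\,\eta$ from the definitions of $\xi$ and $\eta$ by~\eqref{eq:match}, we get $-1$.
Evaluating it from the two spans by~\eqref{eq:mismatch}, we get $0$.
This is a contradiction.
\qed
\end{proof}

\begin{proposition}\label{prop:weighted}
If a weighted automaton $(\lambda,\mu,\rho)$ satisfies $\lambda\mu(w)\rho=\chi_k(w)$ for all $w\in S_k$, then its dimension $N$ is at least $2^k$.
\end{proposition}
\begin{proof}
Let $e\in R_k$ be given by Lemma~\ref{lem:projector}.
By linearity, $\lambda\mu(e)\rho=\chi_k(e)=1$.
So $\mu(e)\neq 0$, which means that $m_k\ge 1$.
By Lemma~\ref{lem:double}, $N\ge m_0\ge 2^km_k\ge 2^k$.
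\qed
\end{proof}

Together with~\eqref{eq:sep}, this proves Theorem~\ref{thm:witness}~(1).
In particular, every UFA separating the two languages has at least $2^k$ states.

\subsection{Polynomially Ambiguous Automata}

We reduce this case to the previous one.
Passing to strongly connected components is in the spirit of~\cite{Leu98}, and the use of a group in the minimal ideal is standard for unambiguous monoids~\cite{BPR09}.

\begin{proposition}\label{prop:poly}
If a polynomially ambiguous NFA $\cN$ accepts a language satisfying~\eqref{eq:sep}, then $\cN$ has at least $2^k$ states.
\end{proposition}
\begin{proof}
Remove the states that lie on no accepting run, and let $N$ be the number of remaining states.
Let $\mu(w)$ be the rational matrix whose entry $(p,q)$ counts the paths $p\go{w}q$ that stay in a single strongly connected component.
Then $\mu$ is a morphism.
If some entry exceeded $1$, some state would have two different cycles with the same label, and repeating them would give exponentially many accepting runs.
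Hence all entries are $0$ or $1$.

Let $T$ be the monoid of words of value $1$ in $S_k$.
Let $K$ be the set of states that can be reached from an initial state by a word of $T$, and from which a word of $T$ is accepted.
For $w\in S_k$, let $\nu(w)$ be the restriction of $\mu(w)$ to $K\times K$.
We make three observations.
\begin{enumerate}
\item If $\chi_k(w)=0$, then $\nu(w)=0$.
Otherwise $\cN$ would accept a word $uwv$ with $u,v\in T$, and this word has value $0$.

\item If $u,v\in T$, then $\nu(uv)=\nu(u)\nu(v)$.
Indeed, if $p\go{u}r\go{v}q$ and $p,q\in K$, then $r\in K$.

\item If $w\in T$, then $\nu(w)\neq 0$.
To see this, consider an accepting run on $w^N\in T$.
The $N+1$ states at the boundaries of the copies of $w$ lie in $K$, and two of them coincide.
So a power of $w$ labels a cycle at a state of $K$, and a positive power of $\nu(w)$ is non-zero.
\end{enumerate}
Thus $M=\nu(T)$ is a finite monoid of non-zero $0/1$ matrices.
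Let $E$ be an idempotent in the minimal ideal of $M$.
As in every finite monoid, $G=EME$ is then a group with identity $E$.
Put $\Gamma=|G|^{-1}\sum_{g\in G}g$.
We have $\Gamma\neq 0$, since the summands are non-negative and non-zero.
Also $\Gamma g=g\Gamma=\Gamma$ for all $g\in G$, and so $\Gamma^2=\Gamma$.
Hence, for $w\in T$,
\[
\Gamma\,\nu(w)\,\Gamma=\Gamma\,(E\nu(w)E)\,\Gamma=\Gamma.
\]
Choose $p,q\in K$ with $\Gamma_{pq}\neq 0$.
Let $\lambda$ be row $p$ of $\Gamma$ divided by $\Gamma_{pq}$, and let $\rho$ be column $q$ of $\Gamma$, both extended by zeros outside $K$.
Then $\lambda\mu(w)\rho=1$ for $w\in T$, and $\lambda\mu(w)\rho=0$ for $w\in S_k\setminus T$ by the first observation.
Proposition~\ref{prop:weighted} gives $N\ge 2^k$.
\qed
\end{proof}

This completes the proof of Theorem~\ref{thm:witness}.

\subsection{Binary Alphabet}

\begin{theorem}[Binary Case]\label{thm:binary}
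For $k\ge 1$, there are NFAs over $\{0,1\}$ with at most $310k+62$ states each that accept disjoint languages and satisfy both lower bounds of Theorem~\ref{thm:witness}.
\end{theorem}
\begin{proof}
Let $\varphi\colon\Sig^*\to\{0,1\}^*$ be a morphism sending the 25 letters to distinct words of length $5$.
Replace each state of $\cA_k$ and $\cB_k$ by a binary tree of $31$ states that stores the first four bits of a code word, and perform the original transitions on the fifth bit.
This gives NFAs of the stated size for $\varphi(L(\cA_k))$ and $\varphi(L(\cB_k))$, which are disjoint because $\varphi$ is injective.

If $L$ separates these languages, then $\varphi^{-1}(L)$ separates $L(\cA_k)$ from $L(\cB_k)$.
If $(\lambda,\mu,\rho)$ recognizes $L$, then $(\lambda,\mu\circ\varphi,\rho)$ recognizes $\varphi^{-1}(L)$.
Given an NFA for $L$, we get one for $\varphi^{-1}(L)$ on the same states by putting $p\go{\sigma}q$ whenever there is a path $p\go{\varphi(\sigma)}q$.
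The new NFA has no more accepting runs on $w$ than the old one has on $\varphi(w)$, so polynomial ambiguity is preserved.
Now apply Theorem~\ref{thm:witness}.
\qed
\end{proof}

\section{Conclusions}

The freedom to treat arbitrarily the words that belong to neither language does not prevent an exponential cost of disambiguation.

\begin{theorem}
For $n\ge 12$,
\[
2^{\lfloor (n-2)/10\rfloor}\ \le\ \sep(n)\ \le\ (n+1)^{(1+\log_2 n)/2}\,2^{n/2}.
\]
Hence the state complexity of separation by UFAs is $2^{\Theta(n)}$, and this holds over every alphabet with at least two letters.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:witness} with $k=\lfloor (n-2)/10\rfloor$, and Theorems~\ref{thm:upper} and~\ref{thm:binary}.
\qed
\end{proof}

We have not determined the constant in the exponent; our bounds place it between $1/10$ and $1/2$.

Our witnesses are disjoint but not complementary, so we do not improve the bound of~\cite{GKY22} in the special case $L_2=\Sig^*\setminus L_1$.
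That case needs a different method.
There the matrix of Remark~\ref{rem:cut} is the Hankel matrix of $L_1$, whose rank is the least dimension of a weighted automaton recognizing $L_1$~\cite{BeRe11}.
So dimension $n^{O(\log n)}$ suffices for complementary languages, whereas merely disjoint languages can require dimension $2^{\Omega(n)}$.
Whether UFAs need exponentially many states in the complementary case is a question we leave open.

\end{document}
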